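# Test vectors for depth zero supercuspidals from the character table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatsal found explicit eigenvectors of the split torus, in a cuspidal representation of $GL_2(\mathbb F_p)$, that are test vectors for the characters of the non-split torus. This solves the test vector problem for depth zero supercuspidals of $GL_2(\mathbb Q_p)$ and the unramified torus. His proof and its later variants rest on the Jordan–Hölder factors of the reduction modulo $p$. We give a short proof that uses only the ordinary character table. One change of variable expresses the relevant squared inner product as a one-variable character sum, whose residue is a single coefficient of a polynomial. The same computation gives an explicit test vector over every finite field of odd order.

## 1. Introduction

### Notation

Let $q$ be a power of an odd prime $p$. Let $F=\mathbb F_q$ and $E=F(\iota)$, where $\iota^2=\xi$ is a non-square in $F$. For $z\in E$ write $\bar z=z^q$, $Nz=z\bar z$ and $\operatorname{Tr}z=z+\bar z$. The two tori in $GL_2(F)$ consist of the elements
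$$
d_s=\begin{pmatrix}s&0\\0&1\end{pmatrix}\quad(s\in F^\times),\qquad\qquad
u+v\iota=\begin{pmatrix}u&v\\v\xi&u\end{pmatrix}\in E^\times .
$$

Let $\nu\ne\nu^q$ be a character of $E^\times$, and let $\rho=\rho(\nu)=\rho(\nu^q)$ be the associated cuspidal representation, with an invariant inner product. The only fact we use about $\rho$ is its character [FH, §5.2]. It has dimension $q-1$, the centre acts by $\nu|_{F^\times}$, and for non-scalar $\gamma$
$$
\operatorname{tr}\rho(\gamma)=-\sum_{\substack{z\in E^\times\\ \operatorname{Tr}z=\operatorname{tr}\gamma,\ Nz=\det\gamma}}\nu(z).\tag{1}
$$
The sum has two terms if $\gamma$ is elliptic, one if $\gamma$ has a repeated eigenvalue, and none otherwise.

By (1), the restriction of $\rho$ to $\{d_s\}$ is the regular representation. So each character $\mu$ of $F^\times$ occurs once, with a unit eigenvector $v_\mu$. Likewise $\rho|_{E^\times}\oplus\nu\oplus\nu^q=\operatorname{Ind}_{F^\times}^{E^\times}\nu$. So each character $\chi\neq\nu,\nu^q$ of $E^\times$ that agrees with $\nu$ on $F^\times$ occurs once, with a unit eigenvector $u_\chi$. Throughout, $\chi$ denotes such a character. We call $v_\mu$ a *test vector* for $\chi$ if
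$$
c(\mu,\chi):=|\langle v_\mu,u_\chi\rangle|^2\neq0 .
$$

To label characters, fix a prime $\mathfrak p$ of $\mathbb Z[\zeta_{q^2-1}]$ above $p$ and identify its residue field with $E$. Let $\tau$ be the character of $E^\times$ with $\tau(z)\equiv z \pmod{\mathfrak p}$. Write $v_m$ for $v_\mu$ when $\mu=\tau^m|_{F^\times}$. After exchanging $\nu$ and $\nu^q$ if necessary,
$$
\nu=\tau^{a+qb},\qquad \chi=\nu\,\tau^{t(q-1)},\tag{2}
$$
with $0\le b<a\le q-1$, $1\le t\le q$ and $t\ne a-b$. The character $\chi$ has *Type 1* if $t<a-b$, and *Type 2* if $t>a-b$.

### The theorem

**Theorem 1** (Vatsal [V]). *Let $q=p$. Put $h=\frac{a+b}2$ if $\chi$ has Type 1, and $h=\frac{a+b+p-1}2$ if $\chi$ has Type 2.*

1. *If $a+b$ is even and $t$ is odd, then $v_h$ is a test vector for $\chi$.*
2. *If $a+b$ is odd, then both $v_{h\pm1/2}$ are test vectors for $\chi$.*
3. *If $a+b$ and $t$ are even, then both $v_{h\pm1}$ are test vectors for $\chi$.*
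4. *If $a+b$ and $t$ are even, then neither $v_{(a+b)/2}$ nor $v_{(a+b+p-1)/2}$ is a test vector for $\chi$.*

*In cases 1–3, $c(\mu,\chi)$ is a $\mathfrak p$-adic unit.*

This contains every assertion of the three main theorems of [V], which treat trivial, even and odd central characters. Section 5 gives the translation. (The other part of [V], on highly ramified characters and non-supercuspidal representations, is independent of these theorems and is not discussed here.)

### Previous proofs

For parts 1–3, Vatsal chooses a stable lattice in $\rho$ and quotes the Jordan–Hölder factors of its reduction, which are twisted symmetric powers. He determines which characters of each torus lie in which factor, and changes basis in each factor, case by case. For part 4 he uses the Kirillov model, the Bessel function and an evaluation of Gauss sums.

Anandavardhanan and Jana [AJ] treat $\mu=\chi=1$ for all odd $q$. They write $c$ as a trace and remark that the resulting character sum is difficult to evaluate. They compute it modulo $p$ using Brauer characters and Diamond's description [D] of the Jordan–Hölder factors. Anandavardhanan [A1] applies the same method to conjugates of the non-split torus, and [A2] reduces a higher rank problem to that result. I know of no earlier proof of Theorem 1 that avoids modular representation theory.

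### What is new

We prove Theorem 1 directly from (1). The new step is an exact formula for $c(\mu,\chi)$, valid for all $\mu$, $\chi$ and odd $q$ (Proposition 2).

The proof needs no model of $\rho$, lattice, Brauer character, composition factor or Bessel function. Its one input, the character table, is also the starting point of the decomposition theorem that the earlier proofs quote. Both types and both parities are handled by one computation. We do reduce a number modulo $\mathfrak p$, as one should expect, since the statement itself depends on $\mathfrak p$.

As a by-product, Section 6 gives an explicit test vector for every $\chi$ and every odd $q$. The case $q\neq p$ was left aside in [V].

Some ingredients are borrowed. Writing $c$ as the trace of a product of projections, and reading the sign obstruction from the character table, appear for $\mu=\chi=1$ in [AJ, §§2–3]. The final binomial expansion is the one used in [V]. Expressing cuspidal spherical functions as sums over norm circles goes back to Soto-Andrade; see [K].

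## 2. An exact formula

**Proposition 2.** *Put $\lambda=\chi/\nu$ and $\theta=\nu/(\mu\circ N)$. Then*
$$
(q^2-1)\,c(\mu,\chi)=2q-\sum_{y\in E\setminus\{0,\pm1\}}\lambda(\iota y)\;\theta\!\left(\frac{1+y}{1-\bar y}\right).\tag{3}
$$

*Proof.* The orthogonal projections onto $\mathbb Cv_\mu$ and $\mathbb Cu_\chi$ are
$$
e_\mu=\frac1{q-1}\sum_{s\in F^\times}\mu(s)^{-1}\rho(d_s),\qquad
e_\chi=\frac1{q^2-1}\sum_{x\in E^\times}\chi(x)^{-1}\rho(x),
$$
and $c=\operatorname{tr}(e_\mu e_\chi)$. The term $s=1$ contributes $1/(q-1)$, because $\operatorname{tr}e_\chi=1$. For $s\ne1$, the matrix $d_sx$ is non-scalar, with determinant $sNx$ and trace $\frac{1+s}2\operatorname{Tr}x$. Apply (1) and write $z=xw$. The two conditions on $z$ become
$$
Nw=s,\qquad \operatorname{Tr}\big(x(1+Nw-2w)\big)=0 .
$$
Hence
$$
(q^2-1)c=q+1-\frac1{q-1}\sum_{Nw\ne0,1}\theta(w)\sum_{\substack{x\in E^\times\\ \operatorname{Tr}(xy)=0}}\lambda(x)^{-1},
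\qquad\text{where } y=\frac{1+Nw-2w}{Nw-1}.
$$

Now take $y$ as the variable of summation. It is the unique solution of
$$
1+y=w(1-\bar y),
$$
as one sees by eliminating $\bar y$ between this equation and its conjugate. Conversely, a given $y$ satisfies this equation for some $w$ with $Nw\neq 0,1$ exactly when $y\ne\pm1$ and $N(1+y)\ne N(1-y)$. The last condition says that $\operatorname{Tr}y\ne0$. Thus $w=(1+y)/(1-\bar y)$, and $y$ runs once over the elements other than $\pm1$ with nonzero trace.

The inner sum runs over $x\in F^\times\iota/y$. Since $\lambda$ is trivial on $F^\times$ and $\iota^2\in F^\times$, it equals $(q-1)\lambda(\iota y)$. Finally, each of the $q-1$ nonzero $y$ of trace zero contributes $1$ to the sum in (3). Including them changes $q+1$ into $2q$. ∎

## 3. Its residue

**Proposition 3.** *Let $a,b,m,t$ be any integers with $b<m<a$ and $0<t<a-b\le q$. Define $\nu,\chi$ by (2), and let $\mu=\tau^m|_{F^\times}$. Put $i=a-m-1$, $j=m-b-1$, $k=t-1$, and*
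$$
f(Y)=(1+Y)^i(1-Y)^j,\qquad g(Y)=(1+Y)^{q-1-j}(1-Y)^{q-1-i}.
$$
*Then, with subscripts denoting coefficients,*
$$
c(\mu,\chi)\equiv(-1)^k f_k\,g_{q-1-k}\pmod{\mathfrak p}.\tag{4}
$$

*Proof.* We have $\theta(z)\equiv z^{i+1}\bar z^{-j-1}$. Since $z=\bar z^{\,q}$, this gives
$$
\theta(z)\equiv z^i\bar z^{\,q-1-j},\qquad \theta(1/\bar z)\equiv z^j\bar z^{\,q-1-i}.
$$
Also $\lambda(\iota)=(-1)^t$, because $\iota^{q-1}=-1$. So the summand in (3) is congruent to $(-1)^tP(y)$, where
$$
P(Y)=Y^{t(q-1)}f(Y)\,g(Y^q).
$$
This polynomial vanishes at $0$ and $\pm1$. Since $t\le i+j+1$, its degree $(q-1)(2q+t-i-j)$ is less than $2(q^2-1)$.

For $n>0$, the sum $\sum_{y\in E}y^n$ is $-1$ if $q^2-1$ divides $n$, and $0$ otherwise. So $-\sum_yP(y)$ is the coefficient of $Y^{q^2-1}$ in $P$. This is the coefficient of $Y^{k+q(q-1-k)}$ in $f(Y)g(Y^q)$, which is $f_k\,g_{q-1-k}$ because $\deg f<q$. Substituting in (3) gives (4). ∎

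## 4. Proof of Theorem 1

**Parts 1–3.** If $\chi$ has Type 2, make the replacement
$$
(a,\ b,\ t)\longmapsto(b+q,\ a-1,\ t-(a-b)).\tag{5}
$$
In (2) this changes $\nu$ to $\nu^q$ and leaves $\rho$ and $\chi$ unchanged. It preserves the parity of $a+b$, and also that of $t$ when $a+b$ is even. So for both types we may assume that
$$
0<t<a-b\le p,\qquad h=\tfrac{a+b}2 .
$$

Let $v_m$ be the proposed test vector, and put $\delta=|a+b-2m|$. In the notation of Proposition 3 we have $\delta=|i-j|$, and the three cases are
$$
\delta=0\text{ and }k\text{ even};\qquad \delta=1;\qquad \delta=2\text{ and }k\text{ odd}.
$$
In each case $\delta\le t<a-b$. Hence $b<m<a$, and Proposition 3 applies.

Both $f$ and $g$ have the form $(1-Y^2)^n(1\pm Y)^\delta$ with $0\le n<p$. The index $\kappa$ of the coefficient in (4), namely $k$ for $f$ and $p-1-k$ for $g$, lies between $0$ and the degree and has the parity of $k$. In each case, exactly one $e\in\{0,\dots,\delta\}$ has this parity. The coefficient is therefore
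$$
\pm\binom{\delta}{e}\binom{n}{(\kappa-e)/2},\qquad\text{with } 0\le\frac{\kappa-e}2\le n<p .
$$
This is prime to $p$. By (4), $c(\mu,\chi)$ is a $\mathfrak p$-adic unit, and in particular is nonzero.

**Part 4.** Since $\iota^{-1}d_s\iota=s\,d_s^{-1}$, the operator $\rho(\iota)$ sends the line $\mathbb Cv_m$ to $\mathbb Cv_{a+b-m}$. Among these lines it preserves exactly the two named in part 4, so its trace is the sum of its eigenvalues on those two. Each eigenvalue is $\pm\nu(\iota)$, because $\iota^2$ is central. By (1), the trace is $-\nu(\iota)-\nu(-\iota)=-2\nu(\iota)$. So both eigenvalues are $-\nu(\iota)$.

For even $t$, the eigenvalue of the unitary operator $\rho(\iota)$ on $u_\chi$ is $\chi(\iota)=+\nu(\iota)$. Hence $u_\chi$ is orthogonal to both lines. ∎

## 5. Translation into Vatsal's statements

**The $p$-adic setting.** Let $\Pi$ be a depth zero supercuspidal representation of $GL_2(\mathbb Q_p)$ with type $\rho\subset\Pi|_{GL_2(\mathbb Z_p)}$. Let $K/\mathbb Q_p$ be the unramified quadratic extension, embedded by the formula of §1. Inflate $\chi$ to $\mathcal O_K^\times$, and extend it to $K^\times=p^{\mathbb Z}\mathcal O_K^\times$ by the central character of $\Pi$.

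The space $\operatorname{Hom}_{K^\times}(\Pi,\chi)$ is dual to the $\chi$-eigenspace of the compact group $\mathcal O_K^\times$ in $\Pi$. It has dimension at most one [T], so this eigenspace is $\mathbb Cu_\chi$. Thus a nonzero functional $\ell_\chi$ satisfies $\ell_\chi(v_\mu)\ne0$ exactly when $c(\mu,\chi)\ne0$.

Our $t$ is Vatsal's $t_\chi$. His Type 1 condition $k_\nu<k_\chi<k_{\nu^p}$ is our $0<t<a-b$.

**Even central character.** His $v_{\mu_1},v_{\mu_2}$ are $v_h$ for Types 1 and 2 respectively, and his $v_{\mu_3},v_{\mu_4}$ are the corresponding $v_{h-1}$. His assertions (3)–(6) are therefore parts 1, 4 and 3 of Theorem 1. The character $\chi_1=\mu_1\circ N$ has $t=(a-b)/2$, so it has Type 1. The character $\chi_2=\mu_2\circ N$ has $t=(a-b+p+1)/2$, so it has Type 2. His equivalences (1) and (2) now follow from parts 1 and 4.

**Odd central character.** His vectors are $v_{h-1/2}$ for Type 1 and $v_{h+1/2}$ for Type 2, so this is part 2. When $a-b=1$, every $\chi$ has Type 2.

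**Trivial central character.** This is the even case with $a+b=p-1$. Then $\mu_1,\chi_1$ are quadratic and $\mu_2,\chi_2$ are trivial. His sign is $\epsilon_p(\eta)=\eta(\iota)$, so $\epsilon_p(\chi)\ne\epsilon_p(\nu)$ means that $t$ is odd.

He also describes this sign as a normalized Gauss sum. To check this, let $\eta\ne1$ be trivial on $F^\times$ and let $\psi$ be a nontrivial additive character of $F$. Summing over cosets of $F^\times$ gives
$$
\sum_{z\in E^\times}\eta(z)\psi(\operatorname{Tr}z)=\sum_{z\in E^\times/F^\times}\eta(z)\,(p\cdot\mathbf 1_{\operatorname{Tr}z=0}-1)=p\,\eta(\iota).
$$

**Test vectors modulo $p$.** Vatsal's argument also shows that his vectors remain test vectors in the reduction of a stable lattice. This follows here too, because $e_\mu e_\chi v_\mu=c(\mu,\chi)\,v_\mu$ and $c(\mu,\chi)$ is a unit.

## 6. A by-product: all odd $q$

This section is not needed for Theorem 1. Let $q$ be any power of the odd prime $p$, and let $\chi$ be any character occurring in $\rho$. Using (5) if necessary, write $\nu,\chi$ as in (2) with $0<t<a-b\le q$. Expand in base $p$:
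$$
k=t-1=\sum_r k_rp^r,\qquad l=a-b-1-t=\sum_r l_rp^r .
$$

**Theorem 4.** *Let $m=b+1+\sum_r\max(k_r+l_r-p+1,\,0)\,p^r$. Then $v_m$ is a test vector for $\chi$, and the corresponding $c(\mu,\chi)$ is a $\mathfrak p$-adic unit.*

*Proof.* Since $k+l=a-b-2$, the integers $i,j$ of Proposition 3 are nonnegative, with digits
$$
i_r=\min(k_r+l_r,\ p-1),\qquad j_r=\max(k_r+l_r-p+1,\ 0).
$$
Modulo $p$ we have $f(Y)=\prod_rQ_r(Y^{p^r})$, where $Q_r=(1+Y)^{i_r}(1-Y)^{j_r}$. As $\deg Q_r=k_r+l_r<k_r+p$, the only exponent in $Q_r$ that can be congruent to $k_r$ modulo $p$ is $k_r$ itself. Comparing digits from the lowest upward gives $f_k\equiv\prod_r(Q_r)_{k_r}$.

If $j_r=0$, then $k_r+l_r<p$ and $(Q_r)_{k_r}=\binom{k_r+l_r}{k_r}\not\equiv0$. If $j_r>0$, then $i_r=p-1$ and $j_r\le k_r$. In that case $(1+Y)^{p-1}\equiv\sum_{n=0}^{p-1}(-Y)^n$ gives $(Q_r)_{k_r}\equiv(-1)^{k_r}2^{j_r}\not\equiv0$. So $f_k\not\equiv0$.

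This argument applies to any $k,l\in[0,q-1]$. Replacing $(k,l)$ by $(q-1-k,\,q-1-l)$ replaces $(i,j)$ by $(q-1-j,\,q-1-i)$, and hence $f$ by $g$. So $g_{q-1-k}\not\equiv0$ as well, and (4) finishes the proof. ∎

As in §5, this gives test vectors for the unramified torus and all characters occurring in the type of a depth zero supercuspidal, over any $p$-adic field with $p$ odd.

**Remark.** Take $a=t=r+1$, $b=-r-1$ and $m=0$ in Proposition 3, where $0\le r\le(q-3)/2$. Then $\mu=\chi=1$ and $i=j=k=r$. For even $r$, (4) becomes
$$
c(1,1)\equiv(-1)^{(q-1)/2}\binom{r}{r/2}\binom{q-1-r}{(q-1-r)/2}\pmod{\mathfrak p}.
$$
This recovers the congruence of [AJ, Theorem 1.1] for cuspidal representations.
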